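# When Can Adaptivity Be Ignored in Two-Phase Multiwave Sampling? A Sharp Threshold and the Exact Price Beyond It

Claude

*Autonomous unpublished manuscript*

## Abstract

Data from two-phase multiwave sampling are usually analysed as if they came from one wave, with each measured unit weighted by the inverse of its total selection probability. We determine when this is justified. If the set of probabilities that the design can produce has vanishing Rademacher width, the analysis is asymptotically equivalent to a nonadaptive one. This covers any number of waves, nonsmooth M-estimation, and fixed-size stratified designs with learned strata. Convergence of the learned probabilities is not enough: every estimator that is efficient under all nonadaptive designs can lose root-$N$ consistency under a convergent adaptive design. For $H$ strata with probabilities learned to accuracy $\delta\to0$, we find the local minimax risk over all estimators computed from the data and the recorded probabilities. It equals the single-wave efficiency bound when $H\delta^2\to0$. When $H\delta^2\to\infty$ it jumps to a larger value, which we identify exactly. A modified design restores single-wave efficiency with no complexity or rate condition.

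**Keywords:** adaptive designs, two-phase sampling, prediction-powered inference, minimax lower bounds, cross-fitting

## 1 Introduction

Many large datasets contain variables that were predicted by a model or extracted from error-prone records. Accurate measurements are affordable for only some units. Two-phase and prediction-powered methods combine the two sources (Robins et al., 1994; Angelopoulos et al., 2023). Which units are worth measuring depends on unknown features of the population, so investigators measure in waves and revise the design after each one.

Afterwards they usually weight each measured unit by the inverse of its selection probability accumulated over all waves. We call these *pooled weights*. An efficient analysis of a nonadaptive design uses them. Under adaptivity, however, a label seen early influences the later probabilities, and hence its own weight.

Kluger and Bates (2026) pointed out that the multiwave literature had no general limit theory accounting for this dependence. They obtained one by introducing different weights, which give each wave a prespecified share. In their experiments, raking with pooled weights was the most precise method, but it undercovered in one setting and had no guarantee. They also left open fixed-size waves and fine-tuned predictions. This paper asks when the pooled analysis is correct, and what the best possible analysis achieves when it is not.

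**Our contribution.**

1. We prove that pooled weights are valid under one width condition, for any number of waves (Theorem 1). This includes stratified sampling without replacement in which strata are split between waves (Corollary 3).
2. We show that a complexity condition is needed by every estimator that is efficient under nonadaptive designs (Theorem 5). For Hölder classes of rules, the threshold is smoothness equal to half the dimension.
3. Our main result is a phase transition in the minimax risk, with exact constants on both sides (Theorem 6). Beyond the threshold no estimator attains the single-wave bound uniformly. For two waves with a uniform first wave, the weights of Kluger and Bates are then minimax.
4. We give a design that avoids this loss and allows any $L^2$-convergent fine-tuned predictor (Theorem 8).

Related work is discussed in Section 5.

## 2 Setting, point estimator, and confidence intervals

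Let $V_i=(X_i,Y_i)$, $i\le N$, be i.i.d. with law $P$. The vector $X$ holds all inexpensive variables, including proxies, and $Y$ is the expensive label. We write $Pf$ for an expectation, $\mathbb P_Nf$ for a sample mean, $\|f\|$ for the $L^2(P)$ norm, and $f_i=f(V_i)$. Constants $C$ do not depend on $N$. Function classes are assumed pointwise measurable.

**Assumption 1 (Loss).** The loss $l_\theta(v)$ is convex in $\theta$ on an open convex subset of $\mathbb R^d$. It is almost surely differentiable at $\theta_0$, with gradient $\dot l$. Near $\theta_0$, $|l_\theta-l_{\theta'}|\le M|\theta-\theta'|$ with $\|M\|<\infty$. For a positive definite matrix $A$,
$$P(l_\theta-l_{\theta_0})=\tfrac12(\theta-\theta_0)^\top A(\theta-\theta_0)+o(|\theta-\theta_0|^2).$$

Assumption 1 is in force throughout. It allows means, quantiles and regression coefficients. The target is the first coordinate $\tau_0=[\theta_0]_1$. Put
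$$\psi=-[A^{-1}\dot l]_1,\qquad m=E[\psi\mid X],\qquad \varepsilon=\psi-m,\qquad \sigma^2=E[\varepsilon^2\mid X],$$
and assume $P\sigma^2>0$. If units are labelled independently with a fixed probability $p(X)$, the efficiency bound is (Robins et al., 1994)
$$\Sigma^*(p)=Pm^2+P(\sigma^2/p).$$

### 2.1 Two-phase multiwave sampling

Phase I reveals every $X_i$. Phase II has $K$ waves, where $K$ may depend on $N$ unless stated otherwise. Before wave $k$, a *strategy* chooses a rule $\pi_k(\cdot)\in[0,1]$ from all data seen so far, possibly at random. Each unlabelled unit is then labelled independently with probability $\pi_k(X_i)$. Let $T_i$ be the wave in which unit $i$ is labelled, with $T_i=\infty$ if it never is. The cumulative and total probabilities are
$$p_k=1-\prod_{j\le k}(1-\pi_j),\qquad \hat p=p_K .$$

The *record* consists of all $X_i$ and $T_i$, the observed labels, and the functions $\pi_1,\dots,\pi_K$. An *estimator* is any possibly randomized function of the record. It thus sees every probability that was used, but not the strategy that produced them.

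Let $U_1,\dots,U_N$ be independent uniform variables, independent of the data. The design can be realized by setting
$$T_i=\min\{k:U_i\le p_k(X_i)\}. \tag{1}$$
Indeed, by induction, the $U_i$ of the units unlabelled before wave $k$ are conditionally independent and uniform on $(p_{k-1}(X_i),1)$.

### 2.2 Pooled and predictable weights

The pooled weights, and their i.i.d. counterparts for a deterministic rule $\bar p$, are
$$W_i=\frac{1\{T_i<\infty\}}{\hat p(X_i)},\qquad \bar W_i=\frac{1\{U_i\le\bar p(X_i)\}}{\bar p(X_i)}. \tag{2}$$
Write $\hat{\mathbb P}_Nf=N^{-1}\sum W_if_i$ and $\bar{\mathbb P}_Nf=N^{-1}\sum\bar W_if_i$.

We also need a second family. For a path $z\in(0,1)^K$ of wave probabilities, put
$$a_k(z)=z_k\prod_{j<k}(1-z_j),\qquad a(z)=\sum_ka_k(z).$$
Call continuous functions $c_1,\dots,c_K\ge0$ *predictable* if they sum to one and each $c_k$ depends only on $z_1,\dots,z_k$. With $z_i=(\pi_k(X_i))_{k\le K}$, define
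$$W_i^c=\sum_k1\{T_i=k\}\frac{c_k(z_i)}{a_k(z_i)},\qquad \kappa_c(z)=\sum_k\frac{c_k(z)^2}{a_k(z)}. \tag{3}$$
Constant $c_k$ give the weights of Kluger and Bates (2026). Under a nonadaptive design, $\kappa_c$ is the conditional second moment of the weight. By Cauchy–Schwarz, $\kappa_c\ge1/a$, with equality only for the pooled shares $c_k=a_k/a$. Those shares are generally not predictable.

### 2.3 Estimator and confidence intervals

Let $\hat\theta$ minimize $\hat{\mathbb P}_Nl_\theta$, and let $\hat\mu(X)$ be a prediction of $\psi$. Our estimator is
$$\hat\tau=[\hat\theta]_1+\frac1N\sum_i(1-W_i)\hat\mu(X_i). \tag{4}$$
The same definition applies to any other nonnegative weights.

Let $h_j$ be $N^{-1/2}$ times the $j$th basis vector, and set
$$\hat A_{jk}=N\hat{\mathbb P}_N\big(l_{\hat\theta+h_j+h_k}-l_{\hat\theta+h_j}-l_{\hat\theta+h_k}+l_{\hat\theta}\big).$$
Define $\hat\psi$ like $\psi$, using $\hat A$ and a subgradient at $\hat\theta$. With $\Phi$ the standard normal distribution function, the confidence interval is
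$$\hat\tau\pm \Phi^{-1}(1-\alpha/2)\sqrt{\hat\Sigma/N},\qquad \hat\Sigma=\frac1N\sum_i\{W_i\hat\psi_i+(1-W_i)\hat\mu_i\}^2. \tag{5}$$

## 3 Asymptotic theory

We first give a condition under which adaptivity can be ignored. We then show that such a condition is unavoidable, and locate the threshold. All proofs are in the appendices.

### 3.1 When adaptivity can be ignored

Fix a square-integrable function $F\ge1+M$. For independent random signs $\zeta_i$, the Rademacher width of a class $\mathcal G$ is
$$\mathcal W_N(\mathcal G)=E\sup_{g\in\mathcal G}\Big|N^{-1/2}\sum_i\zeta_ig_i\Big|.$$

**Assumption 2 (Vanishing width).** There are $b>0$, deterministic classes $\Pi_N$ of rules with values in $[b,1-b]$, and $\bar p=\bar p_N\in\Pi_N$, such that $\Pr(\hat p\in\Pi_N)\to1$ and
$$w_N=\mathcal W_N\{F\cdot(p-\bar p):p\in\Pi_N\}\to0.$$

The assumption concerns only the total probability. Individual waves need neither overlap nor convergence. For rules in $[b,1-b]$, it holds in two standard situations.

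* The rules $\hat p$ and $\bar p$ lie in a fixed class with finite uniform entropy integral, and $\|\hat p-\bar p\|=o_p(1)$ at any rate. Examples are Lipschitz parametric families, trees of bounded size, and monotone functions of a score.
* The rules lie in a linear space of dimension $H=H_N$, as with $H$ strata. Also, $\|F(\hat p-\bar p)\|=O_p(\delta_N)$ with $H\delta_N^2\to0$. Here an orthonormal expansion shows that a ball of radius $\delta$ has width at most $\delta\sqrt H$.

**Theorem 1.** *Let Assumption 2 hold. Let $\mathcal F_N$ be a fixed Donsker class, or a sequence of VC-subgraph classes of bounded index, with $|f|\le CF$ for all members. For any number of waves,*
$$\sup_{f\in\mathcal F_N}\sqrt N\,|\hat{\mathbb P}_Nf-\bar{\mathbb P}_Nf|=o_p(1),\qquad \frac1N\sum_i(W_i-\bar W_i)^2F_i^2=o_p(1).$$

So the whole weighted empirical process agrees asymptotically with that of an i.i.d. single-wave sample.

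**Corollary 2.** *Let Assumption 2 hold. Suppose $\hat\mu$ lies in a fixed Donsker class bounded by $CF$, and $\|\hat\mu-\mu\|=o_p(1)$. Then*
$$\sqrt N(\hat\tau-\tau_0)=N^{-1/2}\sum_i\{\psi_i+(\bar W_i-1)(\psi_i-\mu_i)\}+o_p(1). \tag{6}$$
*The estimator is asymptotically normal with variance $\Sigma_N=P\psi^2+P\{(1/\bar p-1)(\psi-\mu)^2\}$, and (5) has asymptotic coverage $1-\alpha$. If $\mu=m$, then $\Sigma_N=\Sigma^*(\bar p)$.*

The Predict-Then-Debias estimator with pooled weights also has the form (6), provided the proxy loss satisfies Assumption 1 with the same $M$ and the tuning matrix converges. This follows by applying Lemma A.1 to that loss as well.

Validation studies typically use fixed sample sizes. Consider a design in which each wave refines the previous stratification. It then draws a simple random sample without replacement from the unlabelled units of each stratum. Strata and sample sizes may depend on all earlier data. Let the final stratum $\hat S_h$ contain $N_h$ units, of which $n_h$ are labelled, and give those units weight $N_h/n_h$.

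**Corollary 3.** *Suppose the number of final strata is fixed and they belong to a fixed VC class. Suppose $P(\hat S_h\triangle S_h)\to0$ and $n_h/N_h\to q_h\in(0,1)$ in probability, where $P(S_h)>0$. For any fixed $\hat\mu=\mu\in L^2(P)$,*
$$\sqrt N(\hat\tau-\tau_0)\Rightarrow\mathcal N\Big(0,\ P\psi^2+\sum_hP(S_h)\,(q_h^{-1}-1)\operatorname{Var}(\psi-\mu\mid S_h)\Big).$$

This is the usual single-wave variance formula.

### 3.2 Convergence of the rule is not enough

Ordinary plug-in Neyman allocation can already fail. Let $X$ be uniform on $[0,1]$, cut into $H=o(N)$ equal strata. Let $Y$ be bounded and independent of $X$, with mean zero and variance one. After a first wave with constant probability $\pi_1$, set the total probability in stratum $h$ to
$$\hat p_h=q\sqrt{\hat v_h},\qquad \hat v_h=\frac{H}{N\pi_1}\sum_{X_i\in S_h}1\{T_i=1\}Y_i^2 .$$
Here $\hat p_h$ is clipped to a fixed compact subinterval of $(\pi_1,1)$ with $q$ in its interior.

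**Proposition 4.** *In this design $E|\hat p(X_1)-q|\to0$, and the pooled weighted mean satisfies*
$$\sqrt N\,\hat\theta=Z_N-\Big\{\frac{EY^3}{2q}+o_p(1)\Big\}\frac H{\sqrt N},\qquad Z_N\Rightarrow\mathcal N(0,1/q).$$

In this example $\delta_N^2\asymp H/N$. For skewed outcomes, the condition $H\delta_N^2\to0$ is therefore both necessary and sufficient, and it reads $H=o(\sqrt N)$.

One might hope that another efficient estimator avoids the problem. Consider two waves with a constant first-wave probability $\pi_1>0$. Let $\Pi$ be a class of total probabilities with values in $[\pi_1+b,1-b]$. Call an estimator *efficient at $p$* if, under the nonadaptive design with total probability $p$,
$$\sqrt N(\hat\tau-\tau_0)=N^{-1/2}\sum_i\Big\{m_i+\frac{1\{T_i<\infty\}}{p(X_i)}\varepsilon_i\Big\}+o_p(1). \tag{7}$$
Let $G$ be the centred Gaussian process with $EG(f)G(f')=P(\sigma^2ff')$. For $\bar p\in\Pi$, define the local Gaussian width
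$$\gamma=\lim_{\delta\downarrow0}\ \sup_\Gamma\ E\max_{p\in\Gamma}G(1/p-1/\bar p),$$
where $\Gamma$ ranges over finite subsets of $\{p\in\Pi:\|p-\bar p\|\le\delta\}$.

**Theorem 5.** *Let $\hat\tau$ be any estimator that is efficient at every $p\in\Pi$. There is a strategy, symmetric in the units, with $\hat p\in\Pi$ and $E|\hat p(X_1)-\bar p(X_1)|\to0$, under which*
$$\sqrt N(\hat\tau-\tau_0)\Rightarrow\mathcal N\big(\sqrt{\pi_1}\,\gamma,\ \Sigma^*(\bar p)\big).$$
*If $\gamma=\infty$, the left side tends to infinity in probability.*

This strategy meets the overlap, symmetry and convergence assumptions of Kluger and Bates (2026).

For example, let $X$ be uniform on $[0,1]^{d_X}$ and let $\sigma$ be bounded away from zero. Let $\Pi$ be a small Hölder ball of order $\beta$ around a constant $\bar p$. If $\beta>d_X/2$, the entropy integral is finite and Corollary 2 covers every convergent strategy. If $\beta<d_X/2$, switching $n^{d_X}$ disjoint bumps of height of order $n^{-\beta}$ on or off gives width at least a multiple of $n^{d_X/2-\beta}$. Then $\gamma=\infty$, and no analysis of the record is efficient under all convergent strategies. In particular, cross-fitting after data collection cannot remove the complexity condition.

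### 3.3 A phase transition in the minimax risk

We now drop the requirement (7) and measure the loss exactly.

Fix $K\ge2$ and a compact box $\mathcal Z\subset(0,1)^K$ of permitted paths. A side of the box may be a single point. Partition the Phase I space into $H=H_N\le N$ strata with $\max_hP(S_h)=O(1/H)$, and let $\delta_N\to0$.

Consider all strategies that use one path $z_h\in\mathcal Z$ in each stratum and always satisfy
$$\max_{h,k}|z_{hk}-\bar z_{hk}|\le\delta_N$$
for some deterministic *centre* $\bar z\in\mathcal Z^H$. We regard the centre as a function of $X$. Each such strategy is uniformly close to a nonadaptive one.

Let $\tau(Q)$ be the target under a law $Q$. For a continuous benchmark $g:\mathcal Z\to(0,\infty)$, define
$$\mathsf R_{N,r}(\hat\tau)=\sup\frac{E_Q\min\{r,\ N(\hat\tau-\tau(Q))^2\}-Pm^2}{P\{\sigma^2g(\bar z)\}},\qquad \rho(g)=\lim_{r\to\infty}\liminf_{N\to\infty}\inf_{\hat\tau}\mathsf R_{N,r}(\hat\tau).$$
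The supremum is over these strategies with their centres, and over laws with $|dQ/dP-1|\le r/\sqrt N$. The infimum is over all estimators. For $g=1/a$, the value $\rho=1$ means that the single-wave bound can be attained uniformly.

**Theorem 6.**

*(a) If $H\delta_N^2\to0$, then*
$$\rho(g)=\max_{z\in\mathcal Z}\frac1{a(z)g(z)} .$$
*Estimator (4) with pooled weights and $\hat\mu=m$ attains this value.*

*(b) If $H\delta_N^2\to\infty$, then*
$$\rho(g)=\inf_{c\ \mathrm{predictable}}\ \max_{z\in\mathcal Z}\frac{\kappa_c(z)}{g(z)} .$$
*Estimator (4) with weights $W_i^c$ and $\hat\mu=m$ has $\limsup_N\mathsf R_{N,r}\le\max_z\kappa_c(z)/g(z)$ for every $r$.*

Since $g$ is arbitrary, part (b) is a complete class theorem. Any continuous variance guarantee that some estimator meets can be met, to arbitrary accuracy, by predictable weights. The result holds although the amount of adaptation tends to zero. With $H\asymp N$ strata, even uniform convergence at rate $N^{-1/2}\log N$ incurs the full loss.

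**Corollary 7.** *In case (b), suppose the first-wave probability is fixed. Let $\sin^2\varphi_-$ and $\sin^2\varphi_+$, with $\varphi_\pm\in(0,\pi/2)$, be the smallest and largest first-wave shares $a_1/a$ on $\mathcal Z$. Then*
$$\rho(1/a)\ge\sec^2(\varphi_+-\varphi_-),$$
*with equality when $K=2$. When $K=2$, constant shares $c_1,c_2$ attain $\rho(g)$ for every $g$.*

The price exceeds one whenever any later probability can vary. Take first-wave probability $0.025$ and second-wave limits $1/52$ and $0.95$, as in the two-wave housing experiment of Kluger and Bates (2026). The worst-case factor on the term $P(\sigma^2/p)$ is then about $1.69$.

## 4 Restoring efficiency by design

The lower bounds concern what can be done with the record. An investigator who can run the strategy on several subsets of the pool can avoid them. We call the following design *cross-sampling*.

1. Split the units into a fixed number $L\ge2$ of folds, and draw one $U_i$ for each unit.
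2. For each $j$, run the strategy on the units outside fold $j$, using (1) with these common $U_i$. Run $j$ sees only the labels that it requests. Call its cumulative rules $p_k^{(j)}$ and its total rule $\hat p^{(j)}$.
3. In wave $k$, measure every unmeasured unit with $U_i\le\max_jp_k^{(j)}(X_i)$.
4. Give unit $i$ of fold $j$ the weight $W_i=1\{U_i\le\hat p^{(j)}(X_i)\}/\hat p^{(j)}(X_i)$. Use for it a predictor $\hat\mu^{(j)}$ trained on the data of run $j$.

The number of waves is unchanged. Given run $j$, fold $j$ is exactly a nonadaptive sample.

**Theorem 8.** *Suppose the $\hat p^{(j)}$ and a deterministic $\bar p=\bar p_N$ take values in $[b,1-b]$. Suppose that $\mathbb P_N|\hat p^{(j)}-\bar p|=o_p(1)$ and $\|\hat\mu^{(j)}-\mu\|=o_p(1)$ for each $j$, where $\mu\in L^2(P)$. Then $E[W_i\mid V_1,\dots,V_N]=1$, and the conclusions of Theorem 1 and Corollary 2 hold. The number of labels collected is $N\,P\bar p+o_p(N)$.*

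Neither learner has a complexity or rate condition. The common $U_i$ make the runs request nearly the same units, so there is no first-order increase in cost.

## 5 Related work

### 5.1 Two-phase sampling literature

Multiwave designs were developed by McIsaac and Cook (2015) and Chen and Lumley (2020), and are implemented by Yang et al. (2025). The limit theory of Breslow and Wellner (2007) and Han and Wellner (2021) does not let selection depend on earlier labels. Bias from adaptive stratified allocation has long been recognized (Francis, 1984).

The closest work is Kluger and Bates (2026), who treat constant wave shares and a fixed number of Bernoulli waves. Our upper bound in Theorem 6(b) adapts their coupling with i.i.d. weights. The preprint arXiv:2612.11341 proves asymptotic normality of a pooled estimator for a pilot and one further wave, with a smooth loss and a smooth parametric rule. Theorem 1 allows any number of waves, infinite-dimensional rules and nonsmooth losses.

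Wang et al. (2025) conjecture that reusing the pilot does not harm their one-step estimator. Our results give a general condition under which reuse is harmless, and show that consistency of the rule does not suffice. We do not check the condition for their particular rule.

### 5.2 Active inference and adaptive experiments

Zrnic and Candès (2024) use martingale weights for sequential labelling. Predictable weights are in the spirit of Hadad et al. (2021) and Zhan et al. (2021). Hahn et al. (2011) pool batches when covariates are discrete. Li and Owen (2023) allow continuous covariates, using folds that adapt separately and an $N^{-1/4}$ rate. Cross-sampling combines cross-fitting (Chernozhukov et al., 2018) with permanent random numbers (Brewer et al., 1972).

Armstrong (2022) and Li and Simchi-Levi (2026) show that adaptive designs cannot beat suitable i.i.d. efficiency bounds. Theorem 6 determines when the bound at the total probability is attainable from the record. The difficulties identified by Zhang et al. (2020) and Khamaru et al. (2021) come from designs that do not stabilize, whereas ours occur under uniform convergence. Our lower bound borrows from Robins and Ritov (1997) the idea of varying the sampling probability and the regression together on a fine partition. Theorem 5 uses the selection effect studied by Russo and Zou (2016).

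## 6 Discussion

The usual multiwave analysis is justified when the learned rule has few parameters relative to its accuracy. With a more flexible rule, one can use predictable weights and accept a larger variance, or use cross-sampling. Nearest-neighbour rules with few neighbours resemble designs with many strata. Proposition 4 thus suggests, but does not prove, an explanation for the undercoverage that Kluger and Bates observed.

The lower bounds are worst cases over strategies, and an analyst who knows the strategy may do better. The attainment statements in Theorem 6 take $m$ as given, while Corollary 2 and Theorem 8 allow it to be learned. We have not treated the critical window $H\delta_N^2\asymp1$ or sampling fractions that tend to zero.

## References

Angelopoulos, A., Bates, S., Fannjiang, C., Jordan, M., and Zrnic, T. (2023). Prediction-powered inference. *Science* 382.

Armstrong, T. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

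Breslow, N. and Wellner, J. (2007). Weighted likelihood for semiparametric models and two-phase stratified samples, with application to Cox regression. *Scand. J. Statist.* 34.

Brewer, K., Early, L., and Joyce, S. (1972). Selecting several samples from a single population. *Austral. J. Statist.* 14.

Chen, T. and Lumley, T. (2020). Optimal multiwave sampling for regression modeling in two-phase designs. *Stat. Med.* 39.

Chernozhukov, V., et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.

Francis, R. (1984). An adaptive strategy for stratified random trawl surveys. *N. Z. J. Mar. Freshwater Res.* 18.

Hadad, V., Hirshberg, D., Zhan, R., Wager, S., and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. *PNAS* 118.

Hahn, J., Hirano, K., and Karlan, D. (2011). Adaptive experimental design using the propensity score. *J. Bus. Econom. Statist.* 29.

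Han, Q. and Wellner, J. (2021). Complex sampling designs: uniform limit theorems and applications. *Ann. Statist.* 49.

Hjort, N. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L., and Wainwright, M. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

Kluger, D. and Bates, S. (2026). M-estimation under two-phase multiwave sampling with applications to prediction-powered inference. arXiv:2602.16933.

Le Cam, L. and Yang, G. (2000). *Asymptotics in Statistics*, 2nd ed. Springer.

Li, H. and Owen, A. (2023). Double machine learning and design in batch adaptive experiments. arXiv:2309.15297.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. *ALT*.

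McIsaac, M. and Cook, R. (2015). Adaptive sampling in two-phase designs: a biomarker study for progression in arthritis. *Stat. Med.* 34.

*Optimal subsampling beyond first order: pooling with a self-sizing pilot* (2026). arXiv:2612.11341.

Robins, J. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* 16.

Robins, J., Rotnitzky, A., and Zhao, L. (1994). Estimation of regression coefficients when some regressors are not always observed. *JASA* 89.

Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. *AISTATS*.

van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wang, R., Wang, Q., and Miao, W. (2025). A maximin optimal approach for sampling designs in two-phase studies. arXiv:2312.10596.

Yang, J., Lumley, T., Shepherd, B., and Shaw, P. (2025). Optimum allocation for adaptive multi-wave sampling in R: the R package optimall. *J. Stat. Softw.* 114(10).

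Zhan, R., Hadad, V., Hirshberg, D., and Athey, S. (2021). Off-policy evaluation via adaptive weighting with data from contextual bandits. *KDD*.

Zhang, K., Janson, L., and Murphy, S. (2020). Inference for batched bandits. *NeurIPS*.

Zrnic, T. and Candès, E. (2024). Active statistical inference. *ICML*.

# Appendices

Appendices A, B and C prove the results of Sections 3.1, 3.2 and 3.3. Appendix D proves Theorem 8. Throughout, $\mathbf V=(V_i)_{i\le N}$ and $\mathbf X=(X_i)_{i\le N}$.

## A Validity of pooled weights

### A.1 Preliminary results

We use two published facts.

First, the classes in Theorem 1 have $L^2(P)$ covering numbers bounded uniformly in $N$, and
$$\lim_{\eta\downarrow0}\limsup_N\mathcal W_N\{f-f':f,f'\in\mathcal F_N,\ \|f-f'\|\le\eta\}=0 \tag{8}$$
(van der Vaart and Wellner, 1996, Sections 2.3, 2.6 and 2.11).

Second, let $h_i$ be $C$-Lipschitz functions on subsets of $\mathbb R^2$. For any set of arrays $t=(t_i)_{i\le N}$,
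$$E\sup_t\sum_i\zeta_ih_i(t_i)\le\sqrt2\,C\,E\sup_t\sum_i(\zeta_{i1}t_{i1}+\zeta_{i2}t_{i2}), \tag{9}$$
where all signs are independent (Maurer, 2016). If some array makes every $h_i$ vanish, applying (9) to $\pm h_i$ also bounds the supremum of absolute values.

**Lemma A.1.** *Let $\mathbb M_N$ be nonnegative random measures. Suppose $\sqrt N(\mathbb M_N-P)f_N=O_p(\|f_N\|)+o_p(1)$ for every deterministic sequence with $|f_N|\le CM$. Then, uniformly for $h$ in compact sets,*
$$N\mathbb M_N(l_{\theta_0+h/\sqrt N}-l_{\theta_0})=\sqrt N\,h^\top\mathbb M_N\dot l+\tfrac12h^\top Ah+o_p(1). \tag{10}$$
*Every minimizer of $\mathbb M_N(l_\theta-l_{\theta_0})$ equals $\theta_0-A^{-1}\mathbb M_N\dot l+o_p(N^{-1/2})$.*

*Proof.* Fix $h$ and let $f_N=\sqrt N(l_{\theta_0+h/\sqrt N}-l_{\theta_0})-h^\top\dot l$. For large $N$, $|f_N|\le CM$. Dominated convergence gives $\|f_N\|\to0$ and $P\dot l=0$. This proves (10) for fixed $h$, and $\sqrt N\mathbb M_N\dot l=O_p(1)$. For convex processes, such a pointwise expansion holds uniformly on compact sets, and the minimizers are within $o_p(1)$ of that of the quadratic (Hjort and Pollard, 1993). ∎

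### A.2 Proof of Theorem 1

We split each weight into a stopped martingale and a Lipschitz function of the total probability. Only the second part involves the width.

**Decomposing the weights.** For an interval $I$, let $I_b=I\cap[b,1-b]$ and
$$\chi_i(I)=\frac{1\{U_i\in I_b\}}{U_i}-\int_{I_b}\frac{1\{U_i\ge v\}}{v(1-v)}\,dv .$$
This is bounded and additive in $I$. Suppose $I\subset(u,1]$. Then $\chi_i(I)=0$ if $U_i\le u$. Given $U_i>u$, direct integration shows that $\chi_i(I)$ has mean zero and second moment at most $C|I|$.

For $u\in[b,1-b]$, put
$$\phi_i(u)=1\{U_i\le u\}/u-\chi_i((0,u]).$$
The jumps of the two terms cancel, so $\phi_i$ is $b^{-2}$-Lipschitz. Also $E\phi_i(u)=1$. On the event $\hat p\in\Pi_N$,
$$W_i-\bar W_i=D_i+\{\phi_i(\hat p_i)-\phi_i(\bar p_i)\},\qquad D_i=\chi_i((0,\hat p_i])-\chi_i((0,\bar p_i]). \tag{11}$$

**The martingale part.** Let $\mathcal H_0$ be generated by $\mathbf V$ and the strategy's external randomization. Let $\mathcal H_k$ additionally reveal the units labelled in the first $k$ waves and their $U_i$. Let $\mathcal H_{K+1}$ reveal all $U_i$. With $p_{ik}=p_k(X_i)$,
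$$D_i=\sum_{k\le K}\chi_i\big((p_{i,k-1},p_{ik}]\cap(\bar p_i,1]\big)-\chi_i\big((\hat p_i,1]\cap(0,\bar p_i]\big).$$
These $K+1$ terms are martingale differences. At each step they are conditionally independent across $i$. Their intervals have total length $|\hat p_i-\bar p_i|$. Hence, given $\mathbf V$, the $D_i$ are centred and uncorrelated, and
$$E[D_i^2\mid\mathbf V]\le CE[\,|\hat p_i-\bar p_i|\mid\mathbf V]. \tag{12}$$
The constant does not depend on $K$.

By Khintchine's inequality,
$$E\sup_{p\in\Pi_N}\{\mathbb P_NF^2(p-\bar p)^2\}^{1/2}\le\sqrt2\,w_N.$$
Cauchy–Schwarz and uniform integrability of $\mathbb P_NF^2$ then give $E\,\mathbb P_N(F^2|\hat p-\bar p|)\to0$. By (12),
$$\sup_{|f|\le CF}E\Big|N^{-1/2}\sum_if_iD_i\Big|\to0. \tag{13}$$

Next, $\chi_i((0,\hat p_i])=E[\chi_i((0,1])\mid\mathcal H_K]$. The same identity holds for $\bar p$, with the $\sigma$-field of the nonadaptive design. The variables $\chi_i((0,1])$ are i.i.d., bounded, centred, and independent of $\mathbf V$. Jensen's inequality, symmetrization and contraction therefore give, for any class $\mathcal G$,
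$$E\sup_{g\in\mathcal G}\Big|N^{-1/2}\sum_ig_iD_i\Big|\le C\mathcal W_N(\mathcal G). \tag{14}$$

**The Lipschitz part.** Let $\mathcal G$ be bounded by $CF$. For fixed $g$ and $p$, the variables $g_i\{\phi_i(p_i)-\phi_i(\bar p_i)\}$ are independent and centred given $\mathbf V$. Each is a $C$-Lipschitz function of the pair $(g_i,\ F_i(p_i-\bar p_i))$, and vanishes at $p=\bar p$. Symmetrization and (9) yield
$$E\sup_{g\in\mathcal G,\,p\in\Pi_N}\Big|N^{-1/2}\sum_ig_i\{\phi_i(p_i)-\phi_i(\bar p_i)\}\Big|\le C\{\mathcal W_N(\mathcal G)+w_N\}. \tag{15}$$
If $\mathcal G$ has one element, the first coordinate contributes zero to (9), and the bound is $Cw_N$.

**Combining terms.** Cover $\mathcal F_N$ by a bounded number of balls of radius $\eta$. At their centres, $\sqrt N(\hat{\mathbb P}_N-\bar{\mathbb P}_N)f=o_p(1)$ by (11), (13) and the one-element case of (15). Differences from the centres are controlled by (14) and (15). Letting $N\to\infty$ and then $\eta\downarrow0$, (8) proves the first claim. The second follows from (11) and (12). ∎

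### A.3 Proof of Corollary 2

By Chebyshev's inequality, $\bar{\mathbb P}_N$ satisfies the hypothesis of Lemma A.1. By Theorem 1, so does $\hat{\mathbb P}_N$. Hence
$$[\hat\theta]_1-\tau_0=\bar{\mathbb P}_N\psi+o_p(N^{-1/2}).$$
Theorem 1 also replaces $(\mathbb P_N-\hat{\mathbb P}_N)\hat\mu$ by $(\mathbb P_N-\bar{\mathbb P}_N)\hat\mu$, with error $o_p(N^{-1/2})$. Symmetrization, contraction and (8) then replace $\hat\mu$ by $\mu$. This proves (6). Its summands are i.i.d., centred and bounded by $CF$, with variance $\Sigma_N\ge P\psi^2>0$. Lindeberg's theorem applies.

Taking second differences in (10) gives $\hat A\to A$ in probability. Subgradients of a convex function converge to the gradient at a point of differentiability. Near $\theta_0$ they are bounded by $M$. Their largest deviation from $\dot l$ over a shrinking ball therefore tends to zero in $L^2(P)$, and $\mathbb P_N(\hat\psi-\psi)^2=o_p(1)$.

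Also $\mathbb P_N(\hat\mu-\mu)^2=o_p(1)$, because the squares of a Donsker class with square-integrable envelope form a Glivenko–Cantelli class. With the second claim of Theorem 1, these facts give $\hat\Sigma-\Sigma_N=o_p(1)$. ∎

### A.4 Proof of Corollary 3

**Reduction to Bernoulli waves.** Realize each simple random sample by taking the unlabelled units of the stratum with the smallest $U_i$. This has the right law, because the strata are nested and so those $U_i$ are conditionally exchangeable.

Now replace each wave by many Bernoulli waves. Each raises the stratum's cumulative probability by $N^{-3}$, until its quota is met. With probability at least $1-1/N$, no two $U_i$ share a cell of this grid. On that event the two procedures select the same units.

The resulting $\hat p$ equals a constant $\hat p_h$ on each $\hat S_h$. The uniform law of large numbers for sets $\{X\in S,\,U\le u\}$ gives $\hat p_h-n_h/N_h=o_p(1)$. Thus Assumption 2 holds with $\bar p=\sum_hq_h1_{S_h}$ and $F=1+M+|\mu|$.

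**The weights $N_h/n_h$.** Let $\tilde{\mathbb P}_N$ denote the average with these weights. For a deterministic sequence $|f_N|\le CF$, put
$$\hat g_h=\{f_N-P(f_N\mid\hat S_h)\}1_{\hat S_h},$$
and define $g_h$ likewise from $S_h$. Since $\tilde{\mathbb P}_N\hat S_h=\mathbb P_N\hat S_h$,
$$(\tilde{\mathbb P}_N-\mathbb P_N)f_N=\sum_h\Big\{\frac{N_h\hat p_h}{n_h}\hat{\mathbb P}_N\hat g_h-\mathbb P_N\hat g_h\Big\}.$$
Apply Theorem 1 and (8) to the VC classes $\{f_N1_S\}$ and $\{1_S\}$. As $P\hat g_h=Pg_h=0$, the right side equals
$$(\bar{\mathbb P}_N-\mathbb P_N)\sum_hg_h+o_p(N^{-1/2}).$$
So Lemma A.1 applies to $\tilde{\mathbb P}_N$, and
$$\hat\tau-\tau_0=\mathbb P_N\psi+(\tilde{\mathbb P}_N-\mathbb P_N)(\psi-\mu)+o_p(N^{-1/2}).$$
Taking $f_N=\psi-\mu$ above and applying the central limit theorem completes the proof. ∎

## B Failure under convergent rules

### B.1 Proof of Proposition 4

Let $B_h=\sum_{X_i\in S_h}1\{T_i=1\}Y_i$. Moment bounds for sums of bounded independent variables give
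$$EB_h^4=O(N^2/H^2),\qquad E(\hat v_h-1)^4=O(H^2/N^2).$$
By Cauchy–Schwarz, $E|\hat p(X_1)-q|=E\,\mathbb P_N|\hat p-q|=O(\sqrt{H/N})$.

For all $\hat v_h\ge0$,
$$\frac1{\hat p_h}-\frac1q=-\frac{\hat v_h-1}{2q}+O\{(\hat v_h-1)^2\}.$$
Given $\mathbf X$, the terms $B_h(\hat v_h-1)$ are independent. Their conditional means sum to exactly $H\,EY^3$, and their second moments sum to $O(H)$. Moreover,
$$\sum_hE|B_h|(\hat v_h-1)^2=O(H\sqrt{H/N})=o(H).$$
With $\bar p=q$, the first-wave units therefore contribute
$$\sum_hB_h(1/\hat p_h-1/q)=-\frac{H\,EY^3}{2q}+O_p(\sqrt H)+o_p(H)$$
to $\sum_i(W_i-\bar W_i)Y_i$.

The other labels are independent and centred given $\mathbf X$, all $U_i$, and the first-wave labels. Their contribution has second moment at most $CN\,E\,\mathbb P_N|\hat p-q|=o(N)$. Similarly $N^{-1}\sum_i|W_i-\bar W_i|=o_p(1)$, so $N^{-1}\sum_iW_i\to1$ in probability. The result follows because $N^{-1/2}\sum_i\bar W_iY_i\Rightarrow\mathcal N(0,1/q)$. ∎

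### B.2 Proof of Theorem 5

Choose finite sets $\Gamma_j\subset\Pi$ within distance $1/j$ of $\bar p$ such that
$$\gamma_j=E\max_{p\in\Gamma_j}G(1/p-1/\bar p)\to\gamma.$$
Let strategy $j$ select the rule $\hat p\in\Gamma_j$ that maximizes
$$B_N(p)=N^{-1/2}\sum_i1\{U_i\le\pi_1\}\,\varepsilon_i\,(1/p_i-1/\bar p_i),$$
with ties broken in a fixed order. This uses only Phase I and first-wave data, and it is symmetric.

Fix $j$. Under the coupling (1), on the event $\hat p=p$, the record is identical to that of the nonadaptive design $p$. There are finitely many candidates, so (7) gives
$$\sqrt N(\hat\tau-\tau_0)=N^{-1/2}\sum_i(m_i+\bar W_i\varepsilon_i)+\max_{p\in\Gamma_j}B_N(p)+R_N+o_p(1),$$
where $R_N=N^{-1/2}\sum_i1\{U_i>\pi_1\}(W_i-\bar W_i)\varepsilon_i$.

The first term does not depend on $j$ and converges to $\mathcal N(0,\Sigma^*(\bar p))$. The second converges in law to $\sqrt{\pi_1}\max_{\Gamma_j}G(1/p-1/\bar p)$. By the Gaussian Poincaré inequality, this limit has variance at most $\max_{\Gamma_j}\|\sigma(1/p-1/\bar p)\|^2$, which tends to zero as $j\to\infty$.

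The residuals in $R_N$ are independent and centred given $\mathbf X$, all $U_i$, and the first-wave labels. Bound the conditional variance by its maximum over $\Gamma_j$ and use the law of large numbers. This gives
$$\limsup_NER_N^2\le C\max_{p\in\Gamma_j}P(\sigma^2|p-\bar p|),$$
which also tends to zero as $j\to\infty$. In the same way, symmetry gives $\limsup_NE|\hat p(X_1)-\bar p(X_1)|\le1/j$. Letting $j=j_N\to\infty$ slowly enough proves the theorem. ∎

## C The phase transition

By Cauchy–Schwarz, $\sqrt N|(Q-P)f|\le r\|f\|$ when $|dQ/dP-1|\le r/\sqrt N$. Lemma A.1 therefore gives, uniformly over these laws,
$$\tau(Q)=\tau_0+Q\psi+o(N^{-1/2}). \tag{16}$$

### C.1 Upper bounds

Take any sequence of strategies, centres and laws $Q_N$ allowed in $\mathsf R_{N,r}$. We first establish (6) under $P$, with $\mu=m$.

In case (a), take $\bar p=a(\bar z)$ and $F=1+M+|m|$. Since $|\hat p-\bar p|\le K\delta_N$, Assumption 2 holds with $w_N\le K\|F\|\delta_N\sqrt H$. Corollary 2 applies.

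For predictable weights, couple the design with its nonadaptive centre by using a common fresh uniform for each unit in each wave. Let $\bar W_i$ now denote the weight (3) under the centre. After wave $k$, assign unit $i$ the value $W_i^c$ if $T_i\le k$, and otherwise the value
$$\frac{1-\sum_{j\le k}c_j(z_i)}{\prod_{j\le k}(1-z_{ij})}.$$
By predictability, this is a martingale given $\mathbf V$. It starts at one and ends at $W_i^c$. The same holds for $\bar W_i$, in the same filtration, and increments of different units are conditionally independent. So the differences $W_i^c-\bar W_i$ are centred and uncorrelated given $\mathbf V$.

The two designs label unit $i$ in different waves with conditional probability at most $K\delta_N$. The functions $c_k/a_k$ are uniformly continuous. Hence $E[(W_i^c-\bar W_i)^2\mid\mathbf V]\to0$ uniformly. It follows that $N^{-1/2}\sum_i(W_i^c-\bar W_i)f_N(V_i)=o_p(1)$ whenever $\|f_N\|$ is bounded. Lemma A.1 now gives (6).

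In both cases the remainder stays $o_p(1)$ under $Q_N$, by contiguity. Under $Q_N$ the summands of (6) are i.i.d. with mean $Q_N\psi$. Up to $o(1)$, their variance is $Pm^2+P\{\sigma^2/a(\bar z)\}$ for pooled weights and $Pm^2+P\{\sigma^2\kappa_c(\bar z)\}$ for predictable weights. Lindeberg's theorem, (16), and boundedness of the truncated loss give both upper bounds.

### C.2 A least favourable law on paths

Write $\rho^*=\inf_c\max_z\kappa_c(z)/g(z)$.

**Lemma C.1.** *For every $\eta>0$ there is a law $\nu$ on $\mathcal Z$ with a positive Lipschitz density relative to the uniform law, together with positive Lipschitz functions $u_k(z_1,\dots,z_k)$, such that $(u_k)$ is a $\nu$-martingale and*
$$\kappa:=\nu u_K=\sum_k\nu(a_ku_k^2)\ge(\rho^*-\eta)\,\nu g .$$

*Proof.* Consider the continuous functions on $\mathcal Z$ that dominate $\kappa_c-\rho^*g$ for some predictable $c$. They form a convex set, because $\kappa_c$ is convex in $c$. By compactness and the definition of $\rho^*$, this set contains no strictly negative function. The Hahn–Banach and Riesz theorems give a probability measure $\nu_0$ with $\nu_0\kappa_c\ge\rho^*\nu_0g$ for all predictable $c$.

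Draw $Z^0\sim\nu_0$. Given $Z^0$, draw each $Z_k$ independently from a normal law centred at $Z^0_k$ with small variance, conditioned on side $k$ of the box. On a side that is a point, set $Z_k=Z_k^0$. The law $\nu$ of $Z$ has a positive Lipschitz density.

If $c$ is predictable, so is $\tilde c(z)=E[c(Z)\mid Z^0=z]$. As the variance tends to zero, Jensen's inequality gives
$$\nu\kappa_c\ge E\sum_k\frac{c_k(Z)^2}{a_k(Z^0)}-o(1)\ge\nu_0\kappa_{\tilde c}-o(1)\ge\rho^*\nu g-o(1).$$
This is uniform in $c$, since $0\le c_k\le1$. Fix the variance so that $\nu\kappa_c\ge(\rho^*-\eta)\nu g$ for all predictable $c$.

Let $E_k$ denote $\nu$-expectation given $z_1,\dots,z_k$. Define
$$J_K=a_K,\qquad J_k=a_k+\frac1{E_k(1/J_{k+1})},\qquad u_1=\frac1{J_1},\qquad u_{k+1}=\frac{u_k}{J_{k+1}E_k(1/J_{k+1})}.$$
These functions are positive and Lipschitz, and $E_ku_{k+1}=u_k$. The identity $u_kJ_k=a_ku_k+u_{k+1}J_{k+1}$ telescopes to $\sum_ka_ku_k=1$. Thus $c_k=a_ku_k$ is predictable, and
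$$\nu\kappa_c=\sum_k\nu(a_ku_k^2)=\sum_k\nu(a_ku_ku_K)=\nu u_K.\qquad∎$$

### C.3 Lower bound in case (b)

We shift the label distribution in each stratum by an amount tied to its whole centre path. Early labels then become correlated with later probabilities, which would ordinarily be informative. A vanishing amount of adaptation cancels that correlation.

**Constructing the laws and strategies.** Take $\nu$, $u_k$ and $\kappa$ from Lemma C.1. Put $\Delta_1=0$ and $\Delta_k=u_k-u_{k-1}$. Fix bounded functions $s(X)$ and $e(V)$ with $Ps=0$, $E[e\mid X]=0$ and $Pe^2>0$. For $t\in\mathbb R$, write $t_N=t/\sqrt N$.

For small $|y|$, consider the law of $z_k$ with density $1-y\Delta_k$ relative to $\nu(\cdot\mid z_{<k})$. It is a probability law by the martingale property. Let $q_k(\cdot\,;z_{<k},y)$ be its quantile function. On a nondegenerate side, its density is bounded below and Lipschitz in $(z_{<k},y)$. So $q_k$ is Lipschitz in $(z_{<k},y)$, uniformly in its first argument.

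Given seeds $\xi=(\xi_{hk})\in[0,1]^{H\times K}$, define the centre and the strategy recursively by
$$\bar z_{hk}=q_k(\xi_{hk};\bar z_{h,<k},0),\qquad z_{hk}=q_k(\xi_{hk};z_{h,<k},y_{hk}).$$
Here $y_{hk}$ is $t_N\sum_{j<k}B_{hj}$ truncated to $[-\delta_N/C_0,\delta_N/C_0]$, and
$$B_{hj}=\sum_{X_i\in S_h}1\{T_i=j\}e_i .$$
For $C_0$ large, induction on $k$ gives $|z_{hk}-\bar z_{hk}|\le\delta_N$. For each $(t,\xi)$ this is therefore an allowed strategy. Pair it with the law
$$\frac{dQ_{t,\xi}}{dP}(v)=\{1+t_Ns(x)\}\{1+t_Nu_K(\bar z_h)e(v)\},\qquad x\in S_h.$$

Let $\mathbb Q_t$ be the law of the record when the seeds are i.i.d. uniform. The centres $\bar z_h$ are then i.i.d. with law $\nu$. Under $\mathbb Q_0$ the design is nonadaptive, and $z_h=\bar z_h$ is independent of $\mathbf V$.

**The likelihood ratio.** We claim that
$$\frac{d\mathbb Q_t}{d\mathbb Q_0}=\prod_i(1+t_Ns_i)\prod_h\Lambda_h,$$
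where
$$\Lambda_h=\prod_k\{1-y_{hk}\Delta_k(z_h)\}\prod_{X_i\in S_h,\ T_i<\infty}\{1+t_Nu_K(\bar z_h)e_i\}. \tag{17}$$

To see this, first change the strategy while keeping the law $P$. Each seed is then independent of the earlier record, so the change contributes the first product in (17). Next change $P$ to $Q_{t,\xi}$ with the seeds held fixed. The selection probabilities cancel, which leaves the factors for the $X_i$ and the observed labels.

The quantile functions are invertible on nondegenerate sides. So, for given $t$, the centre $\bar z_h$ in (17) is a function of the record of stratum $h$, and it lies within $\delta_N$ of $z_h$. This proves the claim. Under $\mathbb Q_0$ and given $\mathbf X$, the $\Lambda_h$ are independent. Each is a conditional likelihood ratio, and so has mean one.

**Local asymptotic normality.** All expectations in this step are under $\mathbb Q_0$. Let $N_h$ be the number of units in stratum $h$, and omit empty strata. Put
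$$\lambda_h=\sqrt{N_h/N},\qquad \Xi_h=1+\sum_k|B_{hk}|/\sqrt{N_h}.$$
By Hoeffding's inequality, $E[\exp(C\Xi_h)\mid\mathbf X]$ is bounded for every $C$. Also
$$E\sum_h\lambda_h^4\le N^{-1}+\max_hP(S_h)=O(1/H).$$

Truncation changes $t_N\sum_{j<k}B_{hj}$ by at most $C\lambda_h^2\Xi_h^2/\delta_N$. The first product in (17) is therefore
$$1-t_N\sum_k\Delta_k(z_h)\sum_{j<k}B_{hj}+O(\lambda_h^2\Xi_h^2/\delta_N).$$
The second product is
$$\exp\Big\{t_Nu_K(\bar z_h)\sum_jB_{hj}+O(\lambda_h^2)\Big\},$$
and $u_K(\bar z_h)=u_K(z_h)+O(\delta_N)$. Since $u_K-\sum_{k>j}\Delta_k=u_j$, multiplying gives
$$\Lambda_h=1+t_N\Psi_h+R_h,\qquad \Psi_h=\sum_ju_j(z_h)B_{hj},$$
with
$$|R_h|\le C\exp(C\Xi_h)\,(\delta_N\lambda_h+\lambda_h^2/\delta_N).$$
In the score $\Psi_h$, the labels of wave $j$ are thus multiplied by a function of the first $j$ probabilities only. The remainders satisfy
$$\sum_hER_h^2\le C\Big(\delta_N^2+\frac1{H\delta_N^2}\Big)\to0. \tag{18}$$
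This is where $H\delta_N^2\to\infty$ is used.

Given $\mathbf X$, the $\Psi_h$ are independent and centred, and hence so are the $R_h$. By (18), $\sum_hR_h=o_p(1)$. Furthermore,
$$\frac1N\sum_hE[\Psi_h^2\mid\mathbf X]=\kappa\,\mathbb P_NE[e^2\mid X]\to\kappa Pe^2,\qquad \frac1{N^2}\sum_hE\Psi_h^4=O(1/H).$$
Consequently $N^{-1}\sum_h\Psi_h^2\to\kappa Pe^2$ and $\max_h|\Lambda_h-1|\to0$ in probability. Lyapunov's theorem applies to $N^{-1/2}\sum_h\Psi_h$ conditionally on $\mathbf X$. Expanding the logarithms gives
$$\log\frac{d\mathbb Q_t}{d\mathbb Q_0}=tS_N-\frac{t^2}2\mathcal I+o_p(1),\qquad S_N=N^{-1/2}\Big(\sum_is_i+\sum_h\Psi_h\Big)\Rightarrow\mathcal N(0,\mathcal I), \tag{19}$$
where $\mathcal I=Ps^2+\kappa Pe^2$.

**The target.** By (16), uniformly in $\xi$,
$$\sqrt N\{\tau(Q_{t,\xi})-\tau_0\}=t\Big\{P(ms)+\sum_hu_K(\bar z_h)P(\varepsilon e1_{S_h})\Big\}+o(1).$$
Over the seeds, the sum has mean $\kappa P(\varepsilon e)$ and variance $O(1/H)$. So the left side converges in probability to $t\dot\tau$, where $\dot\tau=P(ms)+\kappa P(\varepsilon e)$.

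Choose $s$ and $e$ close enough to $m$ and $\varepsilon$ in $L^2(P)$ that
$$\dot\tau^2/\mathcal I\ge Pm^2+\kappa P\sigma^2-\eta.$$

**The risk bound.** We use the local asymptotic minimax theorem (Le Cam and Yang, 2000) in the following form. Under (19), there are a finite set $\mathcal T$ and $r_0<\infty$ such that
$$\liminf_N\inf_{\hat\tau}\max_{t\in\mathcal T}E_{\mathbb Q_t}\min\big\{r_0,\ (\sqrt N(\hat\tau-\tau_0)-t\dot\tau)^2\big\}\ge\dot\tau^2/\mathcal I-\eta. \tag{20}$$

Take $r\ge r_0$ so large that every $Q_{t,\xi}$ with $t\in\mathcal T$ is allowed in $\mathsf R_{N,r}$. For each such $(t,\xi)$,
$$E_{Q_{t,\xi}}\min\{r_0,N(\hat\tau-\tau(Q_{t,\xi}))^2\}\le Pm^2+\mathsf R_{N,r}(\hat\tau)\,P\{\sigma^2g(\bar z)\}.$$
Average over the seeds. The right side becomes $Pm^2+\mathsf R_{N,r}(\hat\tau)\,P\sigma^2\,\nu g$. The left side becomes the risk in (20) up to $o(1)$, uniformly in $\hat\tau$, because the loss is bounded and Lipschitz. Hence
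$$\rho(g)\ge\frac{\kappa P\sigma^2-2\eta}{P\sigma^2\,\nu g}\ge\rho^*-\eta-\frac{2\eta}{P\sigma^2\min g}.$$
Letting $\eta\downarrow0$ proves part (b).

### C.4 Lower bound in case (a)

Use one fixed path $z$ in every stratum. The record is then i.i.d., and each label is seen with probability $a(z)$. The submodel with density $(1+t_Ns)\{1+t_Ne/a(z)\}$ is locally asymptotically normal. Its information $\mathcal I$ and derivative $\dot\tau$ are as above, with $\kappa=1/a(z)$. The last step of Section C.3 gives $\rho(g)\ge1/\{a(z)g(z)\}$. Maximizing over $z$ completes the proof of Theorem 6. ∎

### C.5 Proof of Corollary 7

Since $z_1$ is fixed, $c_1$ is a constant. Write $x=a_1/a$. By Cauchy–Schwarz,
$$a\kappa_c\ge\frac{c_1^2}x+\frac{(1-c_1)^2}{1-x}=1+\frac{(c_1-x)^2}{x(1-x)},$$
with equality when $K=2$. This expression is convex in $x$, so its maximum is at one of $x_\pm=\sin^2\varphi_\pm$. The best $c_1$ equalizes the two endpoint values. The common value of $|c_1-x_\pm|/\sqrt{x_\pm(1-x_\pm)}$ is then
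$$\frac{x_+-x_-}{\sqrt{x_+(1-x_+)}+\sqrt{x_-(1-x_-)}}=\tan(\varphi_+-\varphi_-),$$
which gives the formula. When $K=2$, $c_2=1-c_1$ is also constant. The infimum in Theorem 6(b) is then attained, by compactness of $[0,1]$. ∎

## D Proof of Theorem 8

Run $j$ uses neither $V_i$ nor $U_i$ for any $i$ in fold $j$. Condition on $\mathbf V$ and on that run. The pairs $(W_i,\bar W_i)$ in fold $j$ are independent and bounded, and both entries have mean one. The conditional second moment of $W_i-\bar W_i$ is at most $C|\hat p^{(j)}_i-\bar p_i|$.

For any square-integrable $F$, truncation gives $E\,\mathbb P_N(F^2|\hat p^{(j)}-\bar p|)\to0$. Thus (13) holds on each fold with $W_i-\bar W_i$ in place of $D_i$. So does (14), by conditional symmetrization and contraction. The covering argument of Section A.2, summed over the $L$ folds, gives both conclusions of Theorem 1.

Next condition on run $j$ alone. The variables $(1-W_i)(\hat\mu^{(j)}_i-\mu_i)$ in fold $j$ are i.i.d. and centred, with variance at most $C\|\hat\mu^{(j)}-\mu\|^2$. Their sum is $o_p(\sqrt N)$. By the conditional Markov inequality, the sum of $(\hat\mu^{(j)}_i-\mu_i)^2$ over the fold is $o_p(N)$. These two facts replace the Donsker condition in the proof of Corollary 2.

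Finally, fix $\eta>0$. The indicator that unit $i$ is measured can differ from $1\{U_i\le\bar p_i\}$ only if $|U_i-\bar p_i|\le\eta$, or if $|\hat p^{(j)}_i-\bar p_i|>\eta$ for some $j$. There are at most $2\eta N+o_p(N)$ such units. Letting $\eta\downarrow0$ shows that the number of labels is $N\,P\bar p+o_p(N)$. ∎
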